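# A Size-Width Relation for Bottom-Up Knowledge Compilation

Claude

*Autonomous unpublished manuscript*

## Abstract

Bottom-up compilers build a structured DNNF (str-DNNF) for a CNF formula by conjoining its clauses in some order, possibly changing the vtree along the way. The known lower bounds on their intermediate results are tailored to particular formulas. We prove a general one. If a $k$-CNF formula on $n$ variables has a bottom-up compilation in which every circuit has size at most $S$, then each of its unsatisfiable restrictions has a resolution refutation of width $O(k\log S\log n)$. This holds for every clause order, every sequence of vtrees and any number of steps, and the circuits need not be deterministic. It follows that resolution quasi-polynomially simulates bottom-up compilation on formulas of polylogarithmic clause width, and that resolution width lower bounds yield lower bounds on the memory of bottom-up compilers. In particular, random 3-CNF formulas require intermediate results of size $2^{\Omega(n)}$. The relation is tight up to the factor $\log n$.

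## 1 Introduction

A bottom-up compiler represents each clause of its input by a circuit and merges these circuits with an *apply* function until one circuit represents the whole formula. Efficient conjunction requires the two arguments to share a vtree, so such compilers work with OBDD, SDD or, most generally, str-DNNF (Pipatsrisawat and Darwiche 2008). Their running time depends heavily on the order of the conjunctions and on how the vtree is modified between them.

De Colnet and Mengel (2022) modelled this process by the system str-DNNF($\land,r$), which leaves both choices free. They showed that Tseitin formulas on bounded-degree graphs force intermediate results exponential in the treewidth. Other lower bounds concern weaker languages:

- For OBDD with reordering, there are bounds for Tseitin and pigeonhole formulas (Itsykson et al. 2020; Itsykson, Riazanov, and Smirnov 2022).
- For random 3-CNF formulas, Friedman and Xu (2013) give OBDD bounds when the variable order or the clause order is fixed in advance.
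- For SDD and deterministic str-DNNF, Berkholz and Micun (2026) turn formulas that are hard to represent into formulas that are hard to refute.

These results do not say what bottom-up compilation *can* do. Can a good clause order, combined with good restructuring, beat a clause-learning SAT solver by an exponential margin? The natural form of this question is whether resolution simulates bottom-up compilation. Groote and Zantema (2003) showed that OBDD can be exponentially better than resolution, but on formulas that are not in CNF. For CNF, a polynomial simulation of OBDD($\land$) was claimed by Tveretina (2017), but Buss et al. (2018) gave a quasi-polynomial separation.

We show that, unless the clauses are long, a quasi-polynomial gain is the most that is possible.

**Theorem 1 (informal).** *If a $k$-CNF formula on $n$ variables can be compiled bottom-up with str-DNNF of size at most $S$, then each of its unsatisfiable restrictions has a resolution refutation of width $O(k\log S\log n)$.*

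Theorem 1 plays for bottom-up compilation the role that the size-width relation of Ben-Sasson and Wigderson (2001) plays for resolution. One can now prove lower bounds on intermediate results without looking at circuits. The theorem also gives a single algorithm that answers satisfiability and clausal entailment queries on the uncompiled formula, in time quasi-polynomial in the size of its best bottom-up compilation.

The proof starts from the description of resolution width by families of partial assignments (Atserias and Dalmau 2008). It uses the connection between structured circuits and rectangle covers (Pipatsrisawat and Darwiche 2010; Bova et al. 2016), and a halving argument modelled on that of Aho, Ullman, and Yannakakis (1983). The main new ingredient is an induction over the compilation whose hypothesis concerns *products* of such families, one factor for each block of a partition of the variables. An exponential potential function, of the kind used for cup games (Dietz and Sleator 1987), keeps the width from growing with the length of the compilation.

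## 2 Preliminaries

Logarithms are in base 2. A *partial assignment* is a consistent set of literals, that is, one containing no literal together with its negation. It is *total* if it mentions every variable. A clause is a set of literals, and its *width* is its cardinality. A CNF formula is a set of clauses. It is a $k$-CNF formula if all its clauses have width at most $k$.

For a clause $C$, let $\overline C$ be the set of negations of its literals. Thus $\gamma$ falsifies $C$ exactly when $\overline C\subseteq\gamma$. For a set of literals $\gamma$ and a set of variables $Z$, let $\gamma[Z]$ be the set of literals of $\gamma$ whose variables are in $Z$. The restriction $F|a$ is obtained from $F$ by deleting the clauses that $a$ satisfies and the literals that $a$ falsifies.

### Structured Circuits

A *vtree* for a set of variables $X$ is a rooted binary tree whose leaves are the elements of $X$. We consider single-output circuits with binary $\land$-nodes and $\lor$-nodes, whose leaves are literals or constants. The size $|\Sigma|$ of a circuit is its number of edges. For a node $s$ of a circuit or a vtree, $\mathit{var}(s)$ is the set of variables below $s$.

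A circuit is a *str-DNNF respecting the vtree $T$* if, for every $\land$-node with successors $s_0,s_1$, some node of $T$ has children $t_0,t_1$ with $\mathit{var}(s_0)\subseteq\mathit{var}(t_0)$ and $\mathit{var}(s_1)\subseteq\mathit{var}(t_1)$. This includes the circuits of de Colnet and Mengel (2022) and, up to a constant factor in size, OBDD and SDD.

### Bottom-Up Compilation

Following de Colnet and Mengel (2022), a *str-DNNF($\land,r$) compilation* of $F$ is a sequence $\Sigma_1,\dots,\Sigma_N$ of str-DNNF with $\Sigma_N\equiv F$, in which each $\Sigma_i$ is

- equivalent to a clause of $F$, or
- equivalent to $\Sigma_j\land\Sigma_l$, where $j,l<i$ and $\Sigma_j,\Sigma_l$ respect a common vtree, or
- equivalent to an earlier circuit, with an arbitrary vtree.

It is a *refutation* if $F$ is unsatisfiable. We call it *$S$-bounded* if $|\Sigma_i|\le S$ for all $i$, and we always take $S\ge2$. We may assume that every vtree contains all variables of $F$, since missing variables can be attached above the root.

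### Resolution

The resolution rule derives $C\cup D$ from $C\cup\{x\}$ and $D\cup\{\overline x\}$. A *refutation* is a derivation of the empty clause. The *size* of a derivation is its number of clauses, and its *width* is the largest width of these clauses.

There are at most $(2n+1)^w$ clauses of width at most $w$ on $n$ variables. Hence a refutation of width $w$ can be taken to have size $n^{O(w)}$, and its existence can be tested in time $n^{O(w)}$.

### Rectangle Covers

Let $Y\subseteq X$. A *$Y$-rectangle* is a nonempty set $A$ of total assignments to $X$ such that $a[Y]\cup b[X\setminus Y]\in A$ for all $a,b\in A$. A *$Y$-cover* of a formula is a family of $Y$-rectangles whose union is its set of models.

We say that $Y$ *balances* a set $P\subseteq X$ if $|P|/3\le|P\cap Y|\le2|P|/3$. The next definition isolates the only property of compilations that we use.

**Definition 1.** Two CNF formulas over $X$ are *$R$-compatible* if every $P\subseteq X$ with $|P|\ge2$ is balanced by some $Y$ for which both formulas have $Y$-covers with at most $R$ rectangles. An *$R$-schedule* is a sequence of CNF formulas over $X$, each of which has at most one clause or is the union of two earlier $R$-compatible formulas.

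## 3 Simulating str-DNNF($\land,r$) in Resolution

We first state the main theorem and draw its consequences. We then prove it from four lemmas, which are established in Sections 4 to 6.

**Theorem 1.** *Let $F$ have an $S$-bounded str-DNNF($\land,r$) compilation. Let $a$ be a partial assignment such that $F|a$ is an unsatisfiable $k$-CNF formula with $n$ variables, where $k\ge1$. Put $\lambda=3k(\lfloor\log(S+2)\rfloor+1)$. Then $F|a$ has a resolution refutation of width at most*
$$6\lambda\log(2+n/\lambda).$$

For $n\ge2$ this is $O(k\log S\log n)$. The formula $F$ itself may be satisfiable and may have long clauses.

**Corollary 1.** *In the setting of Theorem 1, suppose that every resolution refutation of $F|a$ has width at least $W\ge1$. Then*
$$\log S=\Omega\!\left(\frac{W}{k\log(2+n/W)}\right).$$
*In particular, if $k$ is constant and $W=\Omega(n)$, then $S=2^{\Omega(n)}$.*

*Proof.* Put $r=W/\lambda$. If $r>1$, Theorem 1 gives
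$$r\le6\log(2+rn/W)\le6\log(2+n/W)+6\log r.$$
So in all cases $r=O(\log(2+n/W))$. Since $\lambda\le9k\log S$, the bound follows. ∎

Ben-Sasson and Wigderson (2001) prove width lower bounds linear in the number of variables for three families of constant clause width. Corollary 1 turns them into the following bounds for str-DNNF($\land,r$).

- **Random formulas.** Fix $k\ge3$ and a constant $\Delta$ for which a random $k$-CNF formula with $n$ variables and $\Delta n$ clauses is unsatisfiable with high probability. Then, with high probability, every refutation contains a circuit of size $2^{\Omega(n)}$.
- **The pigeonhole principle.** The formula with $n+1$ pigeons and $n$ holes has a restriction to a bipartite expander, with $O(n)$ variables, constant clause width and refutation width $\Omega(n)$. It therefore needs circuits of size $2^{\Omega(n)}$.
- **Tseitin formulas.** On bounded-degree expanders they need circuits of size $2^{\Omega(n)}$. This recovers Corollary 1 of de Colnet and Mengel (2022).

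The method also applies to formulas that are easy for resolution. The 3-CNF ordering principles of Bonet and Galesi (2001) have $O(t^2)$ variables and polynomial-size resolution refutations, but require width $\Omega(t)$. They thus need intermediate results of size $2^{\Omega(t/\log t)}$.

For Tseitin formulas on graphs of sublinear treewidth, Corollary 1 loses a logarithmic factor in the exponent, and the bound of de Colnet and Mengel remains the better one.

**Corollary 2.** *Let $F$ have $n\ge2$ variables, $m$ clauses and an $S$-bounded str-DNNF($\land,r$) refutation.*

1. *If $F$ is a $k$-CNF formula, it has a resolution refutation of size $n^{O(k\log S\log n)}$.*
2. *Whatever its clause width, $F$ has a resolution refutation of size $2^{O(\sqrt n\log^3M)}$, where $M=\max(n,m,S)$.*

*Proof.* The first item is immediate from Theorem 1.

For the second we use the branching argument of Clegg, Edmonds, and Impagliazzo (1996). Let $k=\lceil\sqrt n\rceil$ and call a clause long if its width exceeds $k$. While long clauses remain, some literal occurs in at least a $k/(2n)$ fraction of them, and we branch on its variable.

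Each path of the resulting tree has length at most $n$ and sets the chosen literal to true at most $b=O(\sqrt n\log M)$ times. So there are at most $(n+1)^b$ leaves. At a leaf $a$, the formula $F|a$ is a $k$-CNF formula. By Theorem 1 it has a refutation of size $n^{O(k\log S\log n)}$. Restoring the deleted literals gives a derivation from $F$ of a clause falsified by $a$. Resolving these clauses along the tree refutes $F$. ∎

So resolution quasi-polynomially simulates OBDD($\land,r$), SDD($\land,r$) and str-DNNF($\land,r$) on formulas of polylogarithmic clause width.

OBDD proofs with weakening simulate resolution in any fixed variable order (Atserias, Kolaitis, and Vardi 2004). Buss et al. (2018) and Berkholz and Micun (2026) show that reordering can be superpolynomially better than weakening. By Corollary 2, on formulas of polylogarithmic clause width this advantage is at most quasi-polynomial.

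**Corollary 3.** *There is a deterministic algorithm that, given only a $k$-CNF formula $F$ on $n\ge2$ variables and a partial assignment $a$, finds a model of $F|a$ or reports that there is none. It runs in time $n^{O(k\log S\log n)}$ for every $S$ such that $F$ has an $S$-bounded compilation.*

*Proof.* Try $w=k,k+1,\dots$ in turn. If $F|a$ has a refutation of width at most $w$, report that it is unsatisfiable. Otherwise assign the remaining variables one at a time, always choosing a value for which the restricted formula has no such refutation. If neither value qualifies, go to the next $w$. If all variables get assigned, no clause is falsified and we have a model.

Once $w$ reaches the bound of Theorem 1, a restriction of $F$ has no refutation of width at most $w$ exactly when it is satisfiable. That round therefore succeeds. ∎

**Tightness.** The product $k\log S$ cannot be improved. Following Buss et al. (2018), take an unsatisfiable Tseitin formula on the complete graph with $t$ vertices. It has $n=\binom t2$ variables and clause width $k=t-1$.

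Conjoin its clauses vertex by vertex. Each intermediate formula has an OBDD of size $2^{O(t)}$, which stores one parity per vertex and the values of the edges at the vertex being processed. On the other hand, resolution needs width $\Omega(t^2)$ and size $2^{\Omega(t^2)}$ (Ben-Sasson and Wigderson 2001). The width matches Theorem 1 up to a constant factor, and the size shows that a quasi-polynomial loss in Corollary 2 is unavoidable.

The common vtree in a conjunction is also necessary. In a Tseitin formula on a bounded-degree bipartite expander, the constraints on each side have pairwise disjoint variables. Each side can be compiled into a linear-size OBDD in its own order, and the conjunction of these two OBDD is $0$.

We now turn to the proof of Theorem 1. The first lemma removes the circuits.

**Lemma 1.** *If $F$ has an $S$-bounded compilation and $F|a$ is unsatisfiable, then there is an $(S+2)$-schedule over the variables of $F|a$ that consists of subformulas of $F|a$ and ends in an unsatisfiable formula.*

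From now on, let $H=F|a$, let $X$ be its set of $n$ variables, and put
$$R=S+2,\qquad f=\lfloor\log R\rfloor+1,\qquad\lambda=3kf,\qquad w=6\lambda\log(2+n/\lambda).$$
Assume, for a contradiction, that $H$ has no refutation of width at most $w$.

Call a set of literals *safe* if it is consistent and falsifies no clause that has a derivation from $H$ of width at most $w$. Safe sets have three properties.

- **(S1)** The empty set is safe, and every subset of a safe set is safe.
- **(S2)** If $C\in H$, then $\overline C$ is not safe.
- **(S3)** If $\beta$ is safe, $|\beta|\le w$, and $\beta$ does not mention $x$, then $\beta\cup\{x\}$ or $\beta\cup\{\overline x\}$ is safe.

Property (S1) follows from our assumption, and (S2) holds because $k\le w$. For (S3), suppose that both extensions falsify derivable clauses. Since $\beta$ is safe, one of these clauses contains $x$ and the other contains $\overline x$. Their resolvent is falsified by $\beta$, so it has width at most $|\beta|\le w$. This contradicts the safety of $\beta$.

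The plan is to build a model by cutting $X$ into ever smaller blocks, each of which keeps its own safe set.

**Definition 2.** A *configuration* $K$ is a partition of $X$ into nonempty *blocks*, together with a safe set $\beta_P$ for each block $P$. The set $\beta_P$ may mention variables outside $P$.

A set of literals $\gamma$ is *available* in $K$ if $\beta_P\cup\gamma[P]$ is safe for every block $P$. The configuration *protects* a formula $G$ if $\overline C$ is unavailable for every $C\in G$.

Available sets are consistent. The empty set is available, and so is every subset of an available set. An available set need not be safe, because each block checks only the literals on its own variables.

Configurations are refined as follows. Let $\delta$ be available in $K$, and let $Y$ balance a block $P$. The configuration $K\langle\delta,P,Y\rangle$ is obtained in two steps:

1. *Loading.* For every block $Q$, replace $\beta_Q$ by $\beta_Q\cup\delta[Q]$.
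2. *Splitting.* Replace $P$ by the blocks $P\cap Y$ and $P\setminus Y$, and give both the loaded set of $P$.

We must keep the sets $\beta_P$ small enough to use (S3) at the end.

**Definition 3.** A block is *large* if it has more than $\lambda$ variables, and *small* otherwise. The *weight* of a block is
$$\mathrm{wt}(P)=|P|^2\cdot2^{|\beta_P|/(2\lambda)}.$$
A configuration is *light* if

- **(L1)** the weights of its large blocks sum to at most $n^2$, and
- **(L2)** $|\beta_P[X\setminus P]|\le w-\lambda$ for every small block $P$.

**Lemma 2.** *Let $K$ be a configuration, and let $G$ be a $k$-CNF formula that has a $Y$-cover with at most $R$ rectangles. Suppose that every available set of at most $kf$ literals is contained in a model of $G$. Then every available $\alpha$ is contained in an available $\delta$ with $|\delta|\le|\alpha|+kf$ and the following property:*

$(\ast)$ *for every $C\in G$, there is $Z\in\{Y,X\setminus Y\}$ such that $\delta\cup\overline C[Z]$ is unavailable.*

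**Lemma 3.** *Let $K$ be light, let $P$ have maximum weight among its large blocks, and let $Y$ balance $P$. If $\delta$ is available and $|\delta|\le\lambda$, then $K\langle\delta,P,Y\rangle$ is light.*

**Lemma 4.** *In a light configuration without large blocks, every available set is contained in an available total assignment.*

**Proof of Theorem 1.** Let $G_1,\dots,G_N$ be the $R$-schedule given by Lemma 1. We prove the following by induction on $i$.

> **Claim.** If a light configuration $K$ protects $G_i$, then every set $\alpha$ that is available in $K$ and has at most $kf$ literals is contained in a model of $G_i$.

If $G_i$ has no clause, this is clear. If $G_i=\{C\}$, then $\overline C\not\subseteq\alpha$ because $\overline C$ is unavailable. So $\alpha$ can be extended to satisfy $C$.

Now let $G_i=G_j\cup G_l$, where $j,l<i$ and $G_j,G_l$ are $R$-compatible. We use a second, downward induction on the number of blocks of $K$, which is at most $n$.

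Suppose that $K$ has no large block. By Lemma 4, $\alpha$ is contained in an available total assignment. This assignment contains no $\overline C$ with $C\in G_i$, so it is a model of $G_i$. This case includes the start of the second induction, where all blocks are singletons.

Otherwise, let $P$ be a large block of maximum weight. Choose $Y$ that balances $P$ and for which both $G_j$ and $G_l$ have $Y$-covers with at most $R$ rectangles.

The configuration $K$ is light and protects $G_j$ and $G_l$. By the Claim for $j$ and $l$, both formulas satisfy the hypothesis of Lemma 2 in $K$. Apply that lemma to $G_j$ and $\alpha$, and then to $G_l$ and the resulting set. Property $(\ast)$ is preserved when $\delta$ grows. We therefore obtain an available $\delta\supseteq\alpha$ with $|\delta|\le3kf=\lambda$ for which $(\ast)$ holds for all of $G_i$.

Let $K'=K\langle\delta,P,Y\rangle$. It is light by Lemma 3. The set $\alpha$ is available in $K'$, because the safe set of every block $Q'$ of $K'$ already contains $\alpha[Q']$.

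We check that $K'$ protects $G_i$. Let $C\in G_i$ and take $Z$ from $(\ast)$. Since $\delta\cup\overline C[Z]$ is unavailable in $K$, there is a block $Q$ of $K$ for which
$$\beta_Q\cup\delta[Q]\cup\overline C[Q\cap Z]$$
is not safe. Put $Q'=Q$ if $Q\ne P$, and $Q'=P\cap Z$ if $Q=P$. In both cases $Q'$ is a block of $K'$, it contains $Q\cap Z$, and its safe set is $\beta_Q\cup\delta[Q]$. By (S1), $\beta_Q\cup\delta[Q]\cup\overline C[Q']$ is not safe. Hence $\overline C$ is unavailable in $K'$.

Since $K'$ has one more block than $K$, the second induction shows that $\alpha$ is contained in a model of $G_i$. This proves the Claim.

Finally, take the configuration with the single block $X$ and $\beta_X=\emptyset$. It is light, and by (S2) it protects $G_N$. The Claim with $\alpha=\emptyset$ gives a model of $G_N$, which is unsatisfiable. This contradiction proves the theorem. ∎

The hypothesis for $G_j$ and $G_l$ is used in $K$ itself, before $\alpha$ or $\delta$ is loaded. Every load is paid for by a split in the same step. This is why neither $N$ nor the number of vtrees enters the bound.

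## 4 From Circuits to Rectangle Covers (Lemma 1)

The first step is known (Pipatsrisawat and Darwiche 2010; Bova et al. 2016). We include a proof for our definition of str-DNNF.

**Lemma 5.** *Let $\Sigma$ be a str-DNNF respecting $T$, and let $Y=\mathit{var}(t)$ for a node $t$ of $T$. Then $\Sigma$ has a $Y$-cover with at most $|\Sigma|+2$ rectangles.*

*Proof.* A *proof tree* is obtained by unfolding $\Sigma$ from its root, keeping both successors of each $\land$-node and one successor of each $\lor$-node. An assignment satisfies $\Sigma$ if and only if it satisfies all leaves of some proof tree.

Call a node $s$ *inner* if $\emptyset\ne\mathit{var}(s)\subseteq Y$. We show that a proof tree has at most one topmost occurrence of an inner node. If there were two, their lowest common ancestor $u$ would be an $\land$-node that is not inner, and both successors of $u$ would have a variable in $Y$. Let $t'$ be the vtree node that witnesses structuredness at $u$. Then $Y$ contains variables below both children of $t'$, so $t$ is $t'$ or an ancestor of $t'$. This gives $\mathit{var}(u)\subseteq Y$, a contradiction.

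For an inner node $s$, let $A_s$ be the set of assignments that satisfy a proof tree whose topmost inner node is $s$. In such a tree, the literals on $Y$ are exactly the literals below that occurrence of $s$. Exchanging the subtrees at $s$ between two such trees shows that $A_s$ is a $Y$-rectangle or is empty.

The same holds for the set of assignments that satisfy a proof tree without inner nodes, since such a tree has no literal on $Y$. Together these sets cover exactly the models of $\Sigma$, and $\Sigma$ has at most $|\Sigma|+1$ nodes. ∎

**Proof of Lemma 1.** Each $\Sigma_i$ is equivalent to a subformula $F_i$ of $F$: a single clause, the union $F_j\cup F_l$, or an earlier $F_j$, according to the rule used. Extend $a$ arbitrarily to the unassigned variables that do not occur in $F|a$. This does not change any $F_i|a$. Let $X$ be the set of variables of $F|a$.

Consider the sequence of the formulas $F_i|a$, omitting the restructuring steps. Since $F_N\equiv F$, it contains an unsatisfiable formula, and we end it there. Restriction commutes with union, so it remains to check compatibility at a conjunction of $\Sigma_j$ and $\Sigma_l$ with common vtree $T$.

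Let $P\subseteq X$ with $|P|\ge2$. Start at the root of $T$. While the current node has more than $2|P|/3$ variables of $P$ below it, move to a child that has at least half of these. Such a node is not a leaf, because $2|P|/3>1$. We stop at a node $t$ such that $Y=\mathit{var}(t)\cap X$ balances $P$.

By Lemma 5, both $F_j$ and $F_l$ have $\mathit{var}(t)$-covers with at most $S+2$ rectangles. In each rectangle, keep the assignments that contain $a$ and restrict them to $X$. The result is a $Y$-rectangle or is empty. The nonempty ones form $Y$-covers of $F_j|a$ and $F_l|a$. ∎

## 5 Protecting Every Clause on One Side of a Cut (Lemma 2)

Say that a rectangle *guarantees* a clause if all its members satisfy that clause.

Let $A$ be a $Y$-rectangle consisting of models of $G$, and let $C\in G$. Then $A$ guarantees $C[Y]$ or $C[X\setminus Y]$. Otherwise some $b\in A$ falsifies $C[Y]$ and some $b'\in A$ falsifies $C[X\setminus Y]$, and then $b[Y]\cup b'[X\setminus Y]$ is a member of $A$ that falsifies $C$.

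**Proof of Lemma 2.** Fix a $Y$-cover of $G$ with at most $R$ rectangles. We build a set $\gamma$, initially empty, such that $\alpha\cup\gamma$ is always available. A rectangle of the cover is *alive* if one of its members contains $\gamma$.

Repeat the following step as long as possible. Find $C\in G$ and $Z\in\{Y,X\setminus Y\}$ such that

- at least half of the alive rectangles guarantee $C[Z]$, and
- $\alpha\cup\gamma\cup\overline C[Z]$ is available.

Then add $\overline C[Z]$ to $\gamma$.

After this step, no rectangle that guarantees $C[Z]$ is alive. So after $s$ steps, at most $R/2^s$ rectangles are alive, and $|\gamma|\le ks$.

As long as $s\le f$, the set $\gamma$ is available and has at most $kf$ literals. By hypothesis it is then contained in a model of $G$, so some rectangle is alive. Since $R/2^f<1$, the process stops after fewer than $f$ steps.

Let $\delta=\alpha\cup\gamma$ at that point, so that $|\delta|\le|\alpha|+kf$. Let $C\in G$. Every alive rectangle guarantees $C[Y]$ or $C[X\setminus Y]$. Hence, for one of the two sides $Z$, at least half of them guarantee $C[Z]$. Since the process has stopped, $\delta\cup\overline C[Z]$ is unavailable. ∎

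## 6 Keeping the Configurations Light (Lemmas 3 and 4)

The set $\delta$ may put all its literals on a block other than the one being split. Splitting the heaviest block compensates for this.

**Proof of Lemma 3.** Let $\mu=\mathrm{wt}(P)$ in $K$, and let $d_Q=|\delta[Q]|$ for each block $Q$. Then $\sum_Qd_Q\le\lambda$.

We first check (L1). By convexity, $2^{u/2}-1\le(\sqrt2-1)u$ for $0\le u\le1$. So loading increases the total weight of the large blocks by at most
$$\sum_{Q\text{ large}}\mathrm{wt}(Q)\left(2^{d_Q/(2\lambda)}-1\right)\le\mu(\sqrt2-1)\sum_Q\frac{d_Q}{\lambda}\le(\sqrt2-1)\mu.$$

After loading, $P$ has weight at least $\mu$. Since $Y$ balances $P$,
$$|P\cap Y|^2+|P\setminus Y|^2\le\tfrac59|P|^2.$$
So splitting decreases the total by at least $\frac49\mu$. If a new block is small, it leaves the sum and the decrease is larger. As $\frac49>\sqrt2-1$, condition (L1) still holds.

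We now check (L2). A block that was already small receives only literals on its own variables, so it still satisfies (L2).

Consider a new small block. In $K$ we had $\mathrm{wt}(P)\le n^2$ and $|P|>\lambda$, and therefore
$$|\beta_P|\le4\lambda\log(n/|P|)\le4\lambda\log(n/\lambda).$$
The safe set of the new block thus has at most $4\lambda\log(n/\lambda)+\lambda$ literals. This is at most $w-\lambda$, because $\log(2+n/\lambda)$ is at least both $1$ and $\log(n/\lambda)$. ∎

**Proof of Lemma 4.** Let $\alpha$ be available. For each block $P$, start from the safe set $\beta_P\cup\alpha[P]$ and use (S3) to assign the remaining variables of $P$ one at a time. By (L2), the set has at most $(w-\lambda)+|P|\le w$ literals throughout, so (S3) applies. Call the final safe set $\eta_P$.

Then $b=\bigcup_P\eta_P[P]$ is a total assignment that contains $\alpha$. For every block $P$ we have $\beta_P\cup b[P]=\eta_P$, so $b$ is available. ∎

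## 7 Conclusion

Small intermediate results in bottom-up compilation imply narrow resolution refutations. For formulas with short clauses, no choice of clause order, vtrees or structured target language lets a bottom-up compiler refute a formula more than quasi-polynomially faster than a search for narrow resolvents.

Three questions remain open.

1. We do not know whether the factor $\log(2+n/\lambda)$ in Theorem 1 is needed.
2. For clauses of arbitrary width, our simulation is only subexponential. The obstacle is that falsifying one side of a long clause can load many blocks at once.
3. Our theorem does not cover projection or weakening, and it cannot do so in this form: with projection, Tseitin formulas have polynomial-size OBDD refutations (Itsykson et al. 2020). We do not prove exponential lower bounds for systems that combine these rules with unrestricted reordering, the problem studied by Buss et al. (2021).

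## References

Aho, A. V.; Ullman, J. D.; and Yannakakis, M. 1983. On notions of information transfer in VLSI circuits. In *STOC*.

Atserias, A.; and Dalmau, V. 2008. A combinatorial characterization of resolution width. *Journal of Computer and System Sciences* 74(3).

Atserias, A.; Kolaitis, P. G.; and Vardi, M. Y. 2004. Constraint propagation as a proof system. In *CP*.

Ben-Sasson, E.; and Wigderson, A. 2001. Short proofs are narrow – resolution made simple. *Journal of the ACM* 48(2).

Berkholz, C.; and Micun, M. 2026. Proof systems based on structured circuits. arXiv:2605.12378.

Bonet, M. L.; and Galesi, N. 2001. Optimality of size-width tradeoffs for resolution. *Computational Complexity* 10(4).

Bova, S.; Capelli, F.; Mengel, S.; and Slivovsky, F. 2016. Knowledge compilation meets communication complexity. In *IJCAI*.

Buss, S.; Itsykson, D.; Knop, A.; Riazanov, A.; and Sokolov, D. 2021. Lower bounds on OBDD proofs with several orders. *ACM Transactions on Computational Logic* 22(4).

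Buss, S.; Itsykson, D.; Knop, A.; and Sokolov, D. 2018. Reordering rule makes OBDD proof systems stronger. In *CCC*.

Clegg, M.; Edmonds, J.; and Impagliazzo, R. 1996. Using the Groebner basis algorithm to find proofs of unsatisfiability. In *STOC*.

de Colnet, A.; and Mengel, S. 2022. Lower bounds on intermediate results in bottom-up knowledge compilation. In *AAAI*.

Dietz, P. F.; and Sleator, D. D. 1987. Two algorithms for maintaining order in a list. In *STOC*.

Friedman, L.; and Xu, Y. 2013. Exponential lower bounds for refuting random formulas using ordered binary decision diagrams. ECCC TR13-018.

Groote, J. F.; and Zantema, H. 2003. Resolution and binary decision diagrams cannot simulate each other polynomially. *Discrete Applied Mathematics* 130(2).

Itsykson, D.; Knop, A.; Romashchenko, A.; and Sokolov, D. 2020. On OBDD-based algorithms and proof systems that dynamically change the order of variables. *Journal of Symbolic Logic* 85(2).

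Itsykson, D.; Riazanov, A.; and Smirnov, P. 2022. Tight bounds for Tseitin formulas. In *SAT*.

Pipatsrisawat, K.; and Darwiche, A. 2008. New compilation languages based on structured decomposability. In *AAAI*.

Pipatsrisawat, T.; and Darwiche, A. 2010. A lower bound on the size of decomposable negation normal form. In *AAAI*.

Tveretina, O. 2017. Resolution simulates ordered binary decision diagrams for formulas in conjunctive normal form. arXiv:1701.02275.
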